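# A short elementary proof that the Diamond test is sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westover, Yu and Zheng proved that a function $f:[n]^d\to\mathbb F_2$ that fails the Diamond test with probability $\varepsilon$ is $C_n\varepsilon$-close to a direct sum. We give a one-page proof with $C_n=8$, valid for all finite alphabets and all abelian groups. We reveal the test's random choices one at a time. Whenever the conditional probability of rejection stays below $1/8$, the value of $f$ is a telescoping sum of plurality votes, one for each coordinate. The proof uses no outside results.

## 1. Introduction

Let $X=X_1\times\dots\times X_d$ be a product of finite nonempty sets, with $d\ge1$, and let $G$ be an abelian group. A *direct sum* is a function $X\to G$ of the form $z\mapsto\sum_k L_k(z_k)$. For $f:X\to G$, let $\delta(f)$ be the least fraction of points on which $f$ differs from a direct sum.

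**The Diamond test.** Choose $a,b\in X$ and $x\in\{0,1\}^d$ independently and uniformly. Define $p,q\in X$ by
$$
(p_k,q_k)=\begin{cases}(a_k,b_k)&\text{if }x_k=0,\\ (b_k,a_k)&\text{if }x_k=1.\end{cases}
$$
Accept if and only if $f(a)+f(b)=f(p)+f(q)$.

In the notation of [WYZ], $p=\phi_x(a,b)$ and $q=\phi_x(b,a)$. We call $(a,b,x)$ a *run* of the test. For each $x$ the map $(a,b)\mapsto(p,q)$ is a bijection, so $p$ and $q$ are independent and uniform. Direct sums are always accepted.

**Theorem 1.** *If the Diamond test rejects $f:X\to G$ with probability $\varepsilon$, then $\delta(f)\le 8\varepsilon$.*

The case $X=[n]^d$, $G=\mathbb F_2$ is the main theorem of [WYZ], with 8 in place of their constant $C_n$.

### Previous work

Dinur and Golubev [DG] proposed the test and conjectured that it is sound. We know of three earlier approaches.

1. **Restrictions and agreement testing.** Westover, Yu and Zheng [WYZ] obtain a constant that depends on $n$. They argue by induction on a four-function version of the test. They use hypercontractivity on grids, a sampling lemma, a Raz–Safra consistency graph, and the soundness of the Square in a Cube test of [DG]. That last result rests in turn on linearity testing and direct product testing.

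2. **The erasure channel.** Earlier, Bogdanov and Prakriya [BP] analyzed a four-query direct sum test over all product domains and abelian groups, with soundness optimal up to a constant factor. Their proof relies on hypercontractivity of the binary erasure channel. As we understand it, their test checks the same four-term identity, so we credit them with Theorem 1 up to the value of the constant.

3. **Singular value decompositions.** For $G=\mathbb F_2$, the number $1-2\varepsilon$ is the acceptance probability of the quantum product test of Harrow and Montanaro [HM] on the normalized vector $(-1)^f$. Soleimanifar and Wright [SW] gave a short inductive analysis of that test, which was made optimal in [BJW]. Bhangale, Khot, Liu and Minzer [BKLM] give a similar argument for their swap norm, which they apply to the Diamond test. Over $\mathbb F_2$, this approach followed by a rounding step also gives an absolute constant.

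The third route is the shortest of these. It passes to a tensor product of Hilbert spaces and takes a singular value decomposition at each coordinate. It then bounds the cross terms, carries a nonlinear inequality through an induction on $d$, and rounds the resulting product function to a direct sum.

### What is new

The contribution is the proof. It needs no linear algebra, Fourier analysis, hypercontractivity, rounding, induction on the dimension, or other testing theorem. It writes down the nearby direct sum and verifies it with a stopping rule and union bounds over two events. The alphabets and the group play no role.

Section 3 shows that the same argument also yields the other soundness theorems of [WYZ] for the four-function and subcube tests, and the main theorem of [DG]. The constants are explicit, and direct product testing is not needed.

The individual tools are standard. Plurality decoding goes back to [BLR], and [DG] decode relative to a reference point in their analysis of the Shapka test. Step 1 below is the maximal inequality of Ville and Doob [V]. The symmetry that complements all of $x$ is used in [WYZ]. Here we complement only the part of $x$ that has not yet been revealed.

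## 2. Proof of Theorem 1

We write $p_{<k}$, $p_{\ge k}$, $X_{>k}$, and so on, for the indicated blocks of coordinates. The empty product $X_{>d}$ is a single point.

A value of a random variable is *dominant* if it is taken with probability greater than $3/4$. We regard a function on a finite set as a random variable by giving it a uniform input.

**Observation.** *If $Y$ and $Z$ are independent and $\Pr[Y=Z]>3/4$, then they have a common dominant value.*

Indeed, averaging over $Z$ shows that $Y$ has a dominant value, and likewise $Z$ has one. If these values differed, we would have $\Pr[Y\ne Z]>9/16$.

**The direct sum.** For $q\in X$ and $u\in X_k$, let $L_k^q(u)$ be a most frequent value of
$$
f(q_{<k},u,z)-f(q_{<k},q_k,z),\qquad z\in X_{>k}.
$$
We will show that, with probability at least $1-8\varepsilon$ over the run,
$$
f(p)=f(q)+\sum_{k=1}^d L_k^q(p_k). \tag{1}
$$
This proves the theorem. Since $p$ and $q$ are independent and uniform, some fixed $q$ satisfies (1) for at least a $1-8\varepsilon$ fraction of all $p$. For fixed $q$, the right side of (1) is a direct sum in $p$, because the constant $f(q)$ can be absorbed into $L_1^q$.

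**Step 1: most runs are calm.** Reveal the run in the order
$$
a_1,\ b_1,\ x_1,\ a_2,\ b_2,\ x_2,\ \dots,\ a_d,\ b_d,\ x_d .
$$
Call the run *calm* if the conditional probability of rejection, given what has been revealed, is less than $1/8$ at every moment.

Partition the runs that are not calm according to the shortest initial segment at which this conditional probability is at least $1/8$. Each part consists of all runs that extend its segment, so at least $1/8$ of each part is rejected. Hence $\Pr[\text{not calm}]\le 8\varepsilon$.

It remains to prove (1) for every calm run. Fix one, and for $0\le k\le d$ define
$$
D_k(z)=f(p_{\le k},z)-f(q_{\le k},z),\qquad z\in X_{>k}.
$$

**Step 2: for $1\le k\le d$, the functions $D_{k-1}$ and $D_{k-1}(p_k,\cdot)$ have a common dominant value.**

Pause just after $a_k$ is revealed, or just after $b_k$ is revealed. Complete the revealed choices at random to a run $(a',b',x')$. Its points $p',q'$ begin with $p_{<k},q_{<k}$.

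Complementing the unrevealed bits $x'_k,\dots,x'_d$ gives a second completion with the same distribution. It has the same $a'$ and $b'$, but the tails $p'_{\ge k}$ and $q'_{\ge k}$ are exchanged. By calmness, with probability greater than $3/4$ both completions are accepted. In that case
$$
f(p_{<k},p'_{\ge k})+f(q_{<k},q'_{\ge k})
=f(a')+f(b')
=f(p_{<k},q'_{\ge k})+f(q_{<k},p'_{\ge k}),
$$
which rearranges to
$$
D_{k-1}(p'_{\ge k})=D_{k-1}(q'_{\ge k}).
$$

In an order decided by $x'_k$, the two tails are $(a_k,y)$ and $(b'_k,z)$. Here $y,z\in X_{>k}$ are uniform, and $y,z,b'_k$ are independent. So the Observation applies at both pauses.

- At the first pause $b'_k$ is uniform. Hence $D_{k-1}(a_k,\cdot)$ and $D_{k-1}$ have a common dominant value.
- At the second pause $b'_k=b_k$. Hence $D_{k-1}(a_k,\cdot)$ and $D_{k-1}(b_k,\cdot)$ have a common dominant value.

A dominant value is unique and $p_k\in\{a_k,b_k\}$, so the claim follows.

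**Step 3: telescope.** Let $\gamma_k$ be the dominant value of $D_k$. It exists for $k<d$ by Step 2, and $D_d$ is a constant. We have $\gamma_0=0$ and $\gamma_d=f(p)-f(q)$. For $1\le k\le d$ and every $z\in X_{>k}$,
$$
f(q_{<k},p_k,z)-f(q_{<k},q_k,z)=D_k(z)-D_{k-1}(p_k,z).
$$
The two terms on the right have dominant values $\gamma_k$ and $\gamma_{k-1}$. So the left side equals $\gamma_k-\gamma_{k-1}$ for more than half of all $z$, and therefore
$$
L_k^q(p_k)=\gamma_k-\gamma_{k-1}.
$$
Summing over $k$ gives (1). ∎

## 3. Further consequences

Nothing in this section is needed for Theorem 1. The proof above used only one property of $f(a)+f(b)$, namely that it does not depend on $x$. This gives a more general statement.

**Theorem 2.** *For all $f,g:X\to G$ and $h:X\times X\to G$,*
$$
\delta(f)\le 8\,\Pr[f(p)+g(q)\ne h(a,b)].
$$

*Proof.* Say that a run is rejected if $f(p)+g(q)\neq h(a,b)$. Define $L_k^q$ from $g$ instead of $f$, and put $D_k(z)=f(p_{\le k},z)-g(q_{\le k},z)$.

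Step 1 is unchanged. In Step 2, two accepted completions give
$$
f(p_{<k},p'_{\ge k})+g(q_{<k},q'_{\ge k})=h(a',b')=f(p_{<k},q'_{\ge k})+g(q_{<k},p'_{\ge k}).
$$
This again says that $D_{k-1}(p'_{\ge k})=D_{k-1}(q'_{\ge k})$, and the rest of Step 2 is unchanged. The identity in Step 3 holds with $g$ on its left side, so $L_k^q(p_k)=\gamma_k-\gamma_{k-1}$.

Now $\gamma_d=f(p)-g(q)$, and $\gamma_0$ is the most frequent value $c$ of $f-g$, which does not depend on the run. Thus every calm run satisfies $f(p)=c+g(q)+\sum_kL_k^q(p_k)$. Fix $q$ as before. ∎

**Corollary 3 (the four-function test of [WYZ]).** *If $f_1(a)+f_2(b)=f_3(p)+f_4(q)$ with probability $1-\varepsilon$, then $\delta(f_i)\le8\varepsilon$ for each $i$.*

*Proof.* Theorem 2 gives the bound for $f_3$. Complementing $x$ exchanges $p$ and $q$, which gives it for $f_4$. The involution $(a,b,x)\mapsto(p,q,x)$ exchanges the two pairs, which gives it for $f_1$ and $f_2$. ∎

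Now let $G=\mathbb F_2$, and define $f_{a,b}:\{0,1\}^d\to\mathbb F_2$ by $f_{a,b}(x)=f(\phi_x(a,b))$. Write $\bar x$ for the complement of $x$, and $\operatorname{dist}$ for relative Hamming distance. Let $\mathsf{EvenOrOdd}$ be the set of functions $e$ for which $e(x)+e(\bar x)$ is constant. It contains the set $\mathsf{Affine}$ of affine functions.

**Corollary 4.** *For every $f:X\to\mathbb F_2$,*
$$
\delta(f)\ \le\ 16\,\mathbb E_{a,b}\operatorname{dist}(f_{a,b},\mathsf{EvenOrOdd})\ \le\ 16\,\mathbb E_{a,b}\operatorname{dist}(f_{a,b},\mathsf{Affine}).
$$

*Proof.* Given $a,b$, let $e\in\mathsf{EvenOrOdd}$ be closest to $f_{a,b}$, and let $h(a,b)$ be the constant $e(x)+e(\bar x)$. We have $f(p)+f(q)=f_{a,b}(x)+f_{a,b}(\bar x)$. Over random $x$, this differs from $h(a,b)$ with probability at most $2\operatorname{dist}(f_{a,b},e)$. Apply Theorem 2 with $g=f$. ∎

For $X=\{0,1\}^d$, the first inequality is the Fourier-analytic reformulation given in [WYZ].

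The second inequality gives the soundness of their Affine on Subcube test, which runs an affinity test on $f_{a,b}$ for random $a,b$. Suppose the affinity test rejects every function with probability at least $\kappa>0$ times its distance from $\mathsf{Affine}$. If the combined test rejects $f$ with probability $\varepsilon$, then $\delta(f)\le16\varepsilon/\kappa$.

The test $e(0)+e(x)+e(y)+e(x+y)=0$, for uniform $x,y$, has $\kappa=1$ by [BCHKS]. So we also obtain the main theorem of [DG], the soundness of the Square in a Cube test, with constant 16.

**The constant in Theorem 1 is within a factor 4 of optimal.** Take $d=2$, $X_1=X_2=\mathbb F_2^m$, and $f(u,v)=\langle u,v\rangle$. The test rejects exactly when $x_1\ne x_2$ and $\langle a_1+b_1,a_2+b_2\rangle=1$, so $\varepsilon\le1/4$.

The Hadamard matrix $\big((-1)^{\langle u,v\rangle}\big)$ has operator norm $2^{m/2}$. Its correlation with any sign matrix $s(u)t(v)$ is therefore at most $2^{-m/2}$, and so $\delta(f)\ge(1-2^{-m/2})/2$. Letting $m\to\infty$ shows that 8 cannot be replaced by any constant below 2.
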